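\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}\newtheorem{example}[lemma]{Example}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\per}{{\rm per}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\title{Perturbations of Disordered Jordan and Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We add a full random matrix of norm about $e^{-L}$ to a non-normal band
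matrix with random coefficients on $N$ sites, such as a weighted Jordan
matrix or the Hatano--Nelson model on a strip. For $1\ll L\ll\sqrt N$ we
show that the spectral curves on which a Lyapunov exponent vanishes widen
into bands of width $1/L$, across which the eigenvalues have the universal
density $(y\coth y-1)/\sinh^2y$. For bidiagonal and Hatano--Nelson
matrices we also prove a fractal Weyl law for the eigenvalues that stay
away from the curve, and show that the threshold $L=\sqrt N$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

A tiny random perturbation can completely rearrange the spectrum of a
large non-normal matrix. For band matrices with constant coefficients the
outcome is understood in detail: nearly all the eigenvalues lie extremely
close to a curve, and only a few lie elsewhere. In this paper we show that
both features change when the coefficients are disordered, and we find the
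laws that replace them.

Let $J$ be the $N\times N$ Jordan matrix, with $J_{r,r+1}=1$ and all other
entries zero. Davies and Hager \cite{DH} proved that a small Gaussian
perturbation of $J$ has most of its eigenvalues near a circle, with
$O(\ln N)$ exceptions well inside it. Analogous results hold for banded
Toeplitz matrices \cite{SV}. If the noise has entries of size
$N^{-\gamma}$, then the number of exceptional eigenvalues stays bounded in
probability \cite{BZ}, and for $\gamma>1$ the typical distance to the
curve is of order $N^{-1}\ln N$ \cite{BVZ}.

The standard disordered examples are the Hatano--Nelson model \cite{HN}
and its bidiagonal limit. With periodic boundary conditions their
eigenvalues also form curves \cite{GK}. However, the pseudospectra
\[
\Spec_\delta(A)=\bigcup_{\|K\|<1}\Spec(A+\delta K)
\]
occupy two-dimensional regions \cite{TCE,Dav}, so one would like to know
how much of each curve survives a typical perturbation. The closest
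earlier result is due to Basak, Paquette and Zeitouni
\cite[Theorem 1.3]{BPZ}, who found the limiting eigenvalue measure of a
random bidiagonal matrix with polynomially small Gaussian noise. That
measure records neither the distance of the eigenvalues from the curve nor
the exceptional eigenvalues, and we know of no earlier result that
determines either.

Our answers are easiest to state for $A_N=\diag(w_1,\dots,w_N)J$, where
the $w_n$ are independent copies of a variable $w$ such that $\ln|w|$ is
bounded, with mean $\ln r_0$ and variance $\sig^2>0$. Let $K$ have
independent entries of variance $1/N$, put $\delta=e^{-L}$, and let $z_i$
be the eigenvalues of $A_N+\delta K$. If $1\ll L\ll\sqrt N$, then the
numbers $\sig^{-2}L\ln(|z_i|/r_0)$ have the limiting probability density
\begin{equation}\label{rho}
\rho(y)=\frac12\frac{d^2}{dy^2}(y\coth y)=\frac{y\coth y-1}{\sinh^2y}\,.
\end{equation}
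Polynomially small noise therefore produces a ring of width $1/\ln N$,
rather than $N^{-1}\ln N$. If the noise entries have size $N^{-\gamma}$,
then polynomially many eigenvalues occur throughout the annulus
\begin{equation}\label{annulus}
(\E|w|^{-1/\gamma})^{-\gamma}<|z|<(\E|w|^{1/\gamma})^{\gamma},
\end{equation}
whose outer radius is the limit of the spectral radius. When $L$ is of
order $\sqrt N$ the ring breaks up into random circles, and only for
$L\gg\sqrt N$ does the circle of \cite{DH} reappear.

In Section~\ref{bulk} we prove our main result, Theorem~\ref{main}, which
shows that (\ref{rho}) is universal. It applies to block band matrices of
any fixed width, at any strength of disorder, and does not depend on the
boundary conditions or on the law of the noise. The exceptional
eigenvalues are counted in Theorem~\ref{weyl} of Section~\ref{exc}, and
Section~\ref{small} treats $L\gtrsim\sqrt N$. These last two sections are
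confined to the bidiagonal and tridiagonal models.

The proofs use several known ideas. The comparison of a determinant with
its second moment occurs in \cite{BPZ} and is the basis of \cite{HS};
exposing a determinant row by row is classical, see \cite{NV}. The small
singular values of a random bidiagonal matrix are those of Dyson's chain
\cite{Dy}, and their relation to the excursions of a random walk is
familiar from random Ising chains \cite{DeH,Fi}. For independent
increments with zero mean, the constant in Lemma~\ref{block} is known,
with good error bounds \cite{DSS,CGGH}. The Brownian functional used there
is the truncated variation of \cite{LM}. The function $\rho$ has appeared
before in a different problem, as the density of states of the
Zakharov--Shabat operator with a white noise potential \cite{KM}.

\section{Random perturbations of band matrices}\label{bulk}

Fix $p\geq1$, $q\geq0$ and $W\geq1$, and consider the operator
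\[
(Au)_n=\sum_{j=-q}^p h_j(n)u_{n+j},\qquad u_n\in\C^W.
\]
The rows $(h_{-q}(n),\dots,h_p(n))$ are independent, identically
distributed and bounded, and $h_p(n)$ has a bounded inverse. Let
$A_N^\per$ be the $WN\times WN$ matrix obtained from the rows
$1,\dots,N$ by imposing $u_{n+N}=u_n$. We write $A_N$ for any matrix that
differs from $A_N^\per$ by a matrix of bounded rank and bounded norm. The
plain truncation of $A$ is one such matrix.

The perturbation is $\delta K$, where $\delta=e^{-L}$ and
$K=(WN)^{-1/2}X$. The matrix $X$ is independent of $A$ and $A_N$, and its
entries are independent copies of a real or complex variable $\xi$ with
\[
\E\xi=0,\quad \E|\xi|^2=1,\quad \E|\xi|^4<\infty,\quad
\sup_{a\in\C}\Prob[|\xi-a|\leq\eps]\leq C\eps^c .
\]
Any bounded density on $\R$ or $\C$ satisfies the last condition. The
eigenvalues of $A_N+\delta K$ are denoted by $z_i$. Positive constants
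$c,C$ are independent of $N$ and locally uniform in $z$. We write $O_P$
for a bound in probability, and ``with high probability'' means with
probability tending to $1$.

Put $d=(p+q)W$. Let $T_n(z)$ be the $d\times d$ transfer matrix that maps
$(u_{n-q},\dots,u_{n+p-1})$ to $(u_{n-q+1},\dots,u_{n+p})$ when $Au=zu$.
Let $\lam_1(z)\geq\dots\geq\lam_d(z)$ be the Lyapunov exponents of
$\Pi_n=T_n\cdots T_1$. The functions $\Lambda_k=\lam_1+\dots+\lam_k$ and
\[
U(z)=\E\ln|\det h_p(1)|+\sum_{k=1}^d\lam_k(z)^+
\]
are subharmonic, and we put $\mu=\Delta U/2\pi$. A complete flag
$F=(F_1\subset\dots\subset F_d)$ in $\C^d$ defines walks $S^{(k)}$ by
\[
S_n^{(1)}+\dots+S_n^{(k)}=\ln\|\wedge^k(\Pi_n|_{F_k})\| .
\]
We work in an open set $\Omega\subseteq\C$, put
$\Gamma_k=\{z\in\Omega:\lam_k(z)=0\}$, and assume the following.
\begin{itemize}
\item[(A1)] $\|T_n(z)^{-1}\|\leq C$ for $z\in\Omega$.
\item[(A2)] There is a non-empty compact set $\mathcal F$ of flags,
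invariant under every $T_n(z)$, such that for each $z\in\Omega$ the
$\lam_k(z)$ are distinct and $n^{-1}\E S_n^{(k)}\to\lam_k(z)$ uniformly in
$F\in\mathcal F$.
\item[(A3)] The measures $\Delta\Lambda_j$ give no mass to the sets
$\Gamma_k$.
\end{itemize}
The first two are the usual hypotheses for products of random matrices.
The third holds for all but countably many values of the imaginary vector
potential $g$. Indeed, replacing $h_j$ by $e^{jg}h_j$ lowers every
exponent by $g$, and the level sets of $\lam_k$ are disjoint. We shall see
that $\sig_k^2(z)=\lim n^{-1}\Var S_n^{(k)}$ exists and is independent
of $F$.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}, and let $L\to\infty$ and $L/\sqrt N\to0$. Then
$N^{-1}\sum_i\delta_{z_i}$ converges vaguely to $\mu$ on $\Omega$, in
probability. Moreover, for every $k$ and every $f\in C_c(\Omega\times\R)$,
\begin{equation}\label{profile}
\frac1N\sum_{z_i\in\Omega} f\big(z_i,L\lam_k(z_i)\big)\longrightarrow
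\int_{\Gamma_k}\int_\R f\big(z,\sig_k^2(z)y\big)\rho(y)\,dy\,d\mu(z)
\end{equation}
in probability.
\end{theorem}

Since $\int\rho=1$, formula (\ref{profile}) accounts for all the mass that
$\mu$ gives to $\Gamma_k$. Where the exponents are harmonic, this mass has
density $|\nabla\lam_k|/2\pi$ with respect to arc length.

\begin{example}\label{bidiag}
Let $(Au)_n=v_nu_n+w_nu_{n+1}$ with $W=1$, and let $\Omega$ be the
complement of the support of $v_1$. Then $d=1$, and $\lam_1$ and
$\sig_1^2$ are the mean and variance of $\ln|(z-v_1)/w_1|$. All three
assumptions hold.
\end{example}

For the other examples we use the following theorem \cite{GM,BQ}. Suppose
that the support of a compactly supported law generates a Zariski dense
subgroup of a connected real reductive group. Then the Lyapunov vector
lies in the open Weyl chamber, and the Iwasawa cocycle divided by $n$
converges to it in $L^1$, uniformly on the flag variety. If the group is
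semisimple, the Gaussian law in the central limit theorem is
non-degenerate. For $GL_d(\C)$ and $Sp_d(\C)$, regarded as real groups,
this gives (A2).

\begin{example}
Let $W=1$ and $q\geq1$, let $h_{-q}$ be bounded away from $0$, and suppose
that the support of a row has an interior point in $\C^{p+q+1}$. Products
of $d$ transfer matrices then fill an open subset of $GL_d(\C)$, so (A1)
and (A2) hold with $\Omega=\C$.
\end{example}

\begin{example}\label{strip}
The Hatano--Nelson model on a strip is
\[
(Au)_n=e^gu_{n+1}+e^{-g}u_{n-1}+(H+v_n)u_n,\qquad g>0.
\]
Here $H$ is the adjacency matrix of a connected graph on $W$ vertices, and
$v_n$ is diagonal with independent, bounded, non-constant real entries. We
claim that (A1) and (A2) hold on $\C\setminus\R$, with all $\sig_k>0$.

After a fixed change of basis $e^gT_n=\nu(z-H-v_n)\iota$, where
$\nu(B)=\left(\begin{smallmatrix}I&B\\0&I\end{smallmatrix}\right)$ and
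$\iota=\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$. We
show that the real Zariski closure $G$ of the group they generate is
$Sp_{2W}(\C)$; for real $z$ see \cite{Go}. The set
$\mathcal B=\{B:\nu(B)\in G\}$ is a real vector space. The quotients
$T'T^{-1}$ and $T^{-1}T'$ show that $G$ contains $SL_2(\R)^W$, and hence
$\iota$. So $z-H\in\mathcal B$, and $\mathcal B$ is stable under
$B\mapsto DBD$ for real diagonal $D$. It follows that $\mathcal B$
contains $iE_{jj}$ for every $j$ and $E_{jk}+E_{kj}$ for every edge. Hence
$G$ contains $SL_2(\C)^W$, and its Lie algebra contains the complex root
spaces of $\pm2e_j$ and, for every edge, of $\pm(e_j+e_k)$. These generate
$\mathfrak{sp}_{2W}(\C)$, because the graph is connected.

If $W=1$, the exponents are harmonic off $\R$ by Lemma~\ref{factor}, so
(A3) holds for every $g$.
\end{example}

\subsection{The perturbed determinant}
We first remove the noise from the problem. For a square matrix $B$ put
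$\Phi(B,\eta)=\frac12\ln\det(B^*B+\eta^2)$.

\begin{proposition}\label{det}
Let $B$ be any $N\times N$ matrix, $N\geq2$, and let $X$ be a noise matrix
of the same size. Then for all $\tau>0$
\[
\E\Big|\ln|\det(B+\tau X)|-\max_{\tau\leq\eta\leq\tau\sqrt N}
\Big(\Phi(B,\eta)-\frac{\eta^2}{2\tau^2}\Big)\Big|\leq C\ln^2N,
\]
where $C$ depends only on the law of $\xi$.
\end{proposition}

\begin{proof}
By scaling we may take $\tau=1$. We expose the rows of $X$ one at a time.
Suppose that a set $R$ of $m$ rows is still hidden, and let $B'$ be $B$
plus the exposed rows. Let $G(I)$ be the Gram determinant of the rows of
$B'$ outside $I$. Distinct minors of $X$ are orthogonal in $L^2$, and a
minor of order $k$ has squared norm $k!$. By the Cauchy--Binet formula,
the conditional expectation of $|\det(B+X)|^2$ is therefore
\begin{equation}\label{second}
Z=\sum_{I\subseteq R}|I|!\,G(I).
\end{equation}
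For $i\in R$ let $Q_i(x)$ be the same sum with $R\setminus\{i\}$ in place
of $R$, and with row $i$ of $B'$ replaced by $x$. This is a non-negative
Hermitian form in $x$. Adjoining a vector $x$ multiplies a Gram
determinant by at most $\|x\|^2$, so
\[
\sum_{i\in R}\|Q_i\|\leq\sum_{i\in R}\sum_{I\subseteq R\setminus\{i\}}
|I|!\,G(I\cup\{i\})\leq Z .
\]
We next expose a row with $\|Q_i\|\leq Z/m$. This multiplies $Z$ by
$\zeta=\|T(b+x)\|^2$, where $x$ is the new row of $X$,
$\E\zeta=\|Tb\|^2+\|T\|_\HS^2=1$ and $t:=\|T\|^2\leq1/m$. We may assume
that $t>0$. The fourth moment assumption gives
\[
\Var\zeta\leq C\|T^*Tb\|^2+C\|T^*T\|_\HS^2\leq Ct .
\]
Some column of $T$ has squared norm at least $t/N$. Conditioning on the
other coordinates of $x$, and also using Chebyshev's inequality, we get
\[
\Prob[\zeta\leq\eps]\leq C\min\{t,(\eps N/t)^{c/2}\},\qquad \eps\leq1/2 .
\]
Hence $\E[\,|\ln\zeta|\,;\zeta\leq\frac12]\leq Ct\ln(2N/t)$. Since
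\[
\ln\zeta\geq(\zeta-1)-2(\zeta-1)^2+1_{\zeta\leq1/2}\ln\zeta,
\]
we obtain $\E\ln\zeta\geq-Cm^{-1}\ln N$. Summing over $m$ gives
$\E\ln(|\det(B+X)|^2/Z_0)\geq-C\ln^2N$, where $Z_0=\E|\det(B+X)|^2$. The
positive part of this logarithm has mean at most $1$.

Finally, if $\det(B^*B+s)=\sum e_ks^k$ then $Z_0=\sum k!\,e_k$. We have
$s^ke^{-s}\leq k!$ for all $s>0$, and $k!\leq e\sqrt N s^ke^{-s}$ for
$s=\max(k,1)$. So $Z_0$ equals $\max_{1\leq s\leq N}e^{-s}\det(B^*B+s)$ up
to a power of $N$.
\end{proof}

\subsection{Jordan matrices with a varying diagonal}
For invertible $B$ put
\[
\Psi(B,\eta)=\Phi(B,\eta)-\ln|\det B|
=\frac12\ln\sum_{k\geq0}\eta^{2k}\|\wedge^kB^{-1}\|_\HS^2 .
\]
The last expression shows that, for invertible matrices,
\begin{equation}\label{prod}
\begin{split}
\Psi(BB',\eta\eta')&\leq\Psi(B,\eta)+\Psi(B',\eta'),\\
\Psi(PBQ,\eta)&\geq\Psi\big(B,\eta/(\|P\|\|Q\|)\big).
\end{split}
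\end{equation}
In particular, if $P^{\pm1}$ and $Q^{\pm1}$ are bounded, then for every $B$
\begin{equation}\label{equiv}
\Phi(B,\eta/C)\leq\Phi(PBQ,\eta)-\ln|\det PQ|\leq\Phi(B,C\eta).
\end{equation}
If $B,B'$ are bounded and $B-B'$ has bounded rank, then the interlacing of
singular values gives
\begin{equation}\label{rank}
|\Phi(B,\eta)-\Phi(B',\eta)|\leq C\ln(2/\eta),\qquad \eta\leq1 .
\end{equation}

A \emph{system} is a finite, possibly empty, sequence
$a_1<b_1\leq a_2<b_2\leq\cdots$. For a real sequence $Y_0,\dots,Y_n$, or a
continuous function $Y$ on a compact interval, and for $\ell>0$, we define
\[
V(Y,\ell)=\sup_{\rm systems}\ \sum_i(Y_{a_i}-Y_{b_i}-\ell).
\]
Linear interpolation does not change $V$. It is finite and convex in
$\ell$, and moving $Y$ by $\eps$ has no more effect than moving $\ell$ by
$2\eps$. Hence $V$ is jointly continuous.

\begin{lemma}\label{jordan}
Let $B=J-\diag(m_1,\dots,m_n)$ with $m_i\neq0$, and put
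$Y_j=\sum_{i\leq j}\ln|m_i|$. Then $\Psi(B,\eta)$ equals
\[
\Psi(Y,\eta):=\frac12\ln\sum_{\rm systems}\
\prod_i\eta^2e^{2(Y_{a_i}-Y_{b_i})}.
\]
For $\ell>\ln n$ and $0<s\leq2$ we have
\begin{gather}
V(Y,\ell)\leq\Psi(Y,e^{-\ell})\leq V(Y,\ell-\ln n)+1/2,\label{trop}\\
\Psi(Y,\eta)\leq s^{-1}\eta^s\sum_{a<b}e^{s(Y_a-Y_b)}.\label{frac}
\end{gather}
If $Y$ is cut at some time into two pieces $Y'$ and $Y''$, then
\begin{equation}\label{cut}
0\leq\Psi(Y,\eta)-\Psi(Y',\eta)-\Psi(Y'',\eta)\leq\tfrac12\ln(1+\eta^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
We have $B^{-1}_{a+1,b}=-(m_{a+1}\cdots m_b)^{-1}1_{a<b}$. A minor of the
matrix $(1_{a<b})$ is $1$ if its row and column indices form a system, and
is $0$ otherwise. This proves the formula. There are at most $n^{2k}/k!$
systems with $k$ intervals, which gives (\ref{trop}). The sum over systems
is at most $\prod_{a<b}(1+\eta^2e^{2(Y_a-Y_b)})$, and
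$\frac12\ln(1+x^2)\leq x^s/s$, which gives (\ref{frac}). The systems with
no interval straddling the cut contribute $e^{2\Psi(Y')+2\Psi(Y'')}$.
Splitting a straddling interval is injective and multiplies the weight by
$\eta^2$, which gives (\ref{cut}).
\end{proof}

Let $J_c$ be the cyclic shift, $M=\diag(m_1,\dots,m_N)$ with
$|m_n|^{\pm1}\leq C$, and $S_n=\sum_{i\leq n}\ln|m_i|$. Each of the
matrices
\[
B^+=J-M,\qquad B^-=-M(J-M^{-1})^tJ_c
\]
differs from $J_c-M$ by a bounded matrix of rank one, and
\begin{equation}\label{pm}
\begin{gathered}
\ln|\det B^+|=S_N,\qquad \ln|\det B^-|=0,\\
\Psi(\pm S,\eta/C)\leq\Psi(B^\pm,\eta)\leq\Psi(\pm S,C\eta).
\end{gathered}
\end{equation}
We shall always choose the sign for which $\pm S$ has non-negative drift.

\subsection{The random walks}
The next lemma is Le Page's argument \cite{LP}. We include it because we
need uniformity in $z$ and $F$.

\begin{lemma}\label{mart}
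Assume {\rm(A1)} and {\rm(A2)}. Then $\lam_k$ and $\sig_k$ are continuous
on $\Omega$, and $\bar S_n=S_n^{(k)}-n\lam_k$ differs by at most $C$ from
a martingale whose increments are at most $C$. If $z_N\to z_0\in\Omega$
and $L\to\infty$, then for any initial flags in $\mathcal F$ the paths
$t\mapsto L^{-1}\bar S_{tL^2}(z_N)$ converge in law to $\sig_k(z_0)\beta$,
where $\beta$ is a standard Brownian motion.
\end{lemma}

\begin{proof}
Let $D_j(F,F')$ be the sine of the angle between the lines $\wedge^jF_j$
and $\wedge^jF_j'$, where $j<d$. Applying $\Pi_n$ multiplies $D_j$ by at
most
\[
\frac{\|\wedge^{j-1}\Pi_n\|\,\|\wedge^{j+1}\Pi_n\|}
{\|\wedge^j(\Pi_n|_{F_j})\|\,\|\wedge^j(\Pi_n|_{F'_j})\|}\,.
\]
At $z_0$ the logarithm of this ratio has mean
$n(\lam_{j+1}-\lam_j)+o(n)$, uniformly in $F,F'\in\mathcal F$. So for some
fixed $n$ its mean is at most $-1$ for all $z$ near $z_0$. The logarithm
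is bounded, so for small $a>0$ the $a$th power of the ratio has mean at
most $1-a/2$. Thus $\Pi_n$ contracts the metric $\sum_jD_j^a$ on average.

Let $\mathcal P$ be the Markov operator of the chain $F^n=\Pi_nF$. For
every function $f$ that is Lipschitz in this metric, $\mathcal P^nf$
converges exponentially to a constant in the Lipschitz norm, uniformly
near $z_0$. For $f(F)=\E S_1^{(k)}$ the constant is $\lam_k$. Hence
$\theta=\sum_{n\geq0}(\mathcal P^nf-\lam_k)$ is Lipschitz, and
$\bar S_n+\theta(F^n)$ is a martingale. The conditional variance of its
increment is $v(F^{n-1})$, where $v$ is Lipschitz in $F$ and jointly
continuous in $(z,F)$. Therefore $n^{-1}\sum_{j<n}v(F^j)$ converges in
$L^2$, uniformly in $z$ and $F$, to $\sig_k^2=\lim\mathcal P^nv$. Both
$\lam_k$ and $\sig_k^2$ are locally uniform limits of continuous
functions. The last assertion is the martingale invariance principle.
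\end{proof}

For $0<x<\infty$ and $\sig>0$ put
\[
\psi_\sig(x)=\frac{x}{e^{2x/\sig^2}-1}\,.
\]
We extend this by continuity: $\psi_\sig(0)=\sig^2/2$ and
$\psi_\sig(\infty)=\psi_0(x)=0$.

\begin{lemma}\label{block}
Let $L\to\infty$, $L/\sqrt N\to0$ and $\ln(1/\eta)\sim L$. Let
$z_N\to z_0\in\Omega$ and $L|\lam_k(z_N)|\to x\in[0,\infty]$. Put
$Y_n=\pm S_n^{(k)}(z_N)$ for $0\leq n\leq N$, with the sign of
$\lam_k(z_N)$. Then $LN^{-1}\Psi(Y,\eta)\to\psi_\sig(x)$ in $L^1$, where
$\sig=\sig_k(z_0)$.
\end{lemma}

\begin{proof}
Lowering the drift of $Y$ increases $\Psi$, so it is enough to treat
$x<\infty$. Fix $T$, and cut $[0,N]$ into blocks of length
$\lfloor TL^2\rfloor$ and one shorter remainder. The number of blocks
tends to infinity. If $\Psi_j$ is the value of $\Psi$ on block $j$, then
(\ref{cut}) gives
\begin{equation}\label{blocks}
\Big|\Psi(Y,\eta)-\sum_j\Psi_j\Big|\leq CN/(TL).
\end{equation}
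Let $V_T=V(y,1)$, where $y(t)=\sig\beta(t)+xt$ on $[0,T]$. By
(\ref{trop}) and Lemma~\ref{mart}, the conditional law of $\Psi_j/L$ given
the earlier blocks converges to that of $V_T$, uniformly over full blocks
and their pasts.

The variables $\Psi_j/L$ also have bounded conditional second moments. To
see this, let $H$ be the H\"older seminorm of order $1/4$ of the centred
and rescaled path on a block. Only drops of at least $L/2$ contribute to
$V(Y,L/2)$, so $V(Y,L/2)\leq8TH^4L$ on the block. All moments of $H$ are
bounded, by Azuma's inequality and Kolmogorov's criterion. Consequently
the conditional means converge to $\E V_T$, and by the orthogonality of
martingale differences the average of the $\Psi_j/L$ converges to $\E V_T$
in $L^1$. In view of (\ref{blocks}), it remains to prove that
$\E V_T/T\to\psi_\sig(x)$.

This is clear if $\sig=0$. Otherwise reflect $y$ in $[0,1]$, obtaining
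$r=y+k^0-k^1$, where $k^j$ increases only when $r=j$. Then
$y(a)-y(b)\leq1+k^0(b)-k^0(a)$, so $V_T\leq k^0(T)$. Conversely, let $a_i$
be the last visit to $1$ before a passage to $0$, and let $b_i$ be the
last visit to $0$ before the next visit to $1$ or before time $T$. Then
$y(a_i)-y(b_i)-1=k^0(b_i)-k^0(a_i)$. Including also the initial stretch,
which loses at most $1$, we get $V_T\geq k^0(T)-1$. It\^o's formula for
the bounded processes $r$ and $e^{-2xr/\sig^2}$ gives, for $x\neq0$,
\[
xT+\E k^0(T)-\E k^1(T)=O(1),\qquad \E k^0(T)-e^{-2x/\sig^2}\E k^1(T)=O(1).
\]
Hence $\E k^0(T)/T\to x/(e^{2x/\sig^2}-1)$. This calculation is valid for
both signs of $x$, and the case $x=0$ follows by monotonicity.
\end{proof}

\subsection{Counting the zeros and proof of Theorem \ref{main}}

\begin{proposition}\label{pot}
Assume {\rm(A1)} and {\rm(A2)}, and let $L\to\infty$, $L/\sqrt N\to0$.
Then, locally uniformly in $\Omega$,
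\[
\E\Big|\frac1N\ln|\det(A_N+\delta K-z)|-U(z)
-\frac1L\sum_k\psi_{\sig_k(z)}\big(L|\lam_k(z)|\big)\Big|=o(1/L).
\]
\end{proposition}

\begin{proof}
It suffices to consider $z=z_N\to z_0$ such that each $L|\lam_j(z_N)|$ has
a limit $x_j\in[0,\infty]$. By (A2) we can choose $k$ with
$\lam_j(z_0)\neq0$ for all $j\neq k$. Errors of order $L$, $\sqrt N$ or
$\ln^2N$ are all $o(N/L)$. The maximum in Proposition~\ref{det} lies
between $\Phi(A_N-z,\delta/L)-WN/(2L^2)$ and $\Phi(A_N-z,\delta)$. So we
need only prove that
\begin{equation}\label{goal}
\Phi(A_N-z,\eta)=NU(z)+NL^{-1}\psi_{\sig_k(z_0)}(x_k)+o(N/L)
\end{equation}
in $L^1$ whenever $\ln(1/\eta)\sim L$. By (\ref{rank}) and (\ref{equiv})
we may make bounded changes of bounded rank, and may multiply by boundedly
invertible bounded matrices if we keep track of their determinants. Adding
an identity block of size $O(N)$ changes $\Phi$ by $O(N\eta^2)$.

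Consider the periodic system $(\mathcal Tx)_n=x_{n+1}-T_nx_n$, where $x_n$
has blocks $x_n^0,\dots,x_n^{p+q-1}$. Substitute $x_n^i=u_{n-q+i}+y_n^i$,
with $y^0=0$. All but the last block of $\mathcal Tx$ become
$y_{n+1}^i-y_n^{i+1}$, a triangular system in $y$ with diagonal $-I$. The
last block is $h_p^{-1}(A_N^\per-z)u$ plus terms in $y$. Thus
\[
\mathcal T=P\big(h_p^{-1}(A_N^\per-z)\oplus I\big)Q,
\]
where $P^{\pm1},Q^{\pm1}$ are bounded and $|\det PQ|=1$. The factor $h_p$
accounts for the constant term of $U$.

Choose a unitary $O_1$ adapted to a flag in $\mathcal F$, and define
unitary $O_{n+1}$ and upper triangular $R_n$ by $T_nO_n=O_{n+1}R_n$. Then
$S_n^{(j)}=\sum_{i\leq n}\ln|R_i(j,j)|$. Up to a change of rank $d$,
$\mathcal T$ is unitarily equivalent to the system $x_{n+1}-R_nx_n$. This
is a triangular $d\times d$ array of bounded $N\times N$ blocks, with
diagonal blocks $J_c-\diag(R_n(j,j))$. Replace the $j$th of these by the
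matrix $B_j^\pm$ of (\ref{pm}), with the sign of $\lam_j(z)$, and call the
result $B$. By Lemma~\ref{mart},
\[
\ln|\det B|=N\sum_j\lam_j(z)^++O(\sqrt N)\quad\text{in }L^1 .
\]
Repeated use of the identity
\[
\begin{pmatrix}B_1&E\\0&B_2\end{pmatrix}=
\begin{pmatrix}I&0\\0&B_2\end{pmatrix}
\begin{pmatrix}I&E\\0&I\end{pmatrix}
\begin{pmatrix}B_1&0\\0&I\end{pmatrix}
\]
writes $B$ as a product of the $d$ matrices $B_j^\pm\oplus I$ and of
bounded matrices with bounded inverses. Put $Y^j=\pm S^{(j)}$. Then
(\ref{prod}) and (\ref{pm}) give
\begin{align*}
\Psi(B,\eta)&\geq\Psi(Y^k,\eta/C),\\
\Psi(B,\eta)&\leq\Psi(Y^k,C\eta e^{d\sqrt L})
+\sum_{j\neq k}\Psi(Y^j,e^{-\sqrt L})+o(N/L).
\end{align*}
For $j\neq k$ the drift of $Y^j$ is bounded away from $0$, so Azuma's
inequality gives $\E e^{s(Y^j_a-Y^j_b)}\leq Ce^{-c(b-a)}$ for a small
$s>0$. By (\ref{frac}), these terms have mean $O(Ne^{-s\sqrt L})$.
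Lemma~\ref{block} applied to $Y^k$ now proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $g\in C_c^\infty(\Omega)$ we have
$\sum_ig(z_i)=\frac1{2\pi}\int\ln|\det(A_N+\delta K-z)|\,\Delta g$. Hence
\begin{equation}\label{green}
\E\Big|\frac1N\sum_ig(z_i)-\int g\,d\mu
-\frac1{2\pi L}\sum_j\int\psi_{\sig_j}(L|\lam_j|)\,\Delta g\Big|
\leq o(1/L)\|\Delta g\|,
\end{equation}
where $\|\cdot\|$ is the total variation and the support of $g$ lies in a
fixed compact set. This proves the first assertion. By mollification,
(\ref{green}) also holds for continuous $g$ whose Laplacian is a measure.

It is enough to prove (\ref{profile}) for $f(z,x)=\phi(z)\chi(x)$, where
$\phi$ and $\chi$ are smooth and $\phi$ is supported in a small disc
centred on $\Gamma_k$. We drop the index $k$ from $\lam,\sig,\Gamma$. On
the disc $U-\Lambda_{k-1}-\lam^+$ is constant, and the terms $j\neq k$ in
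(\ref{green}) are negligible. Being a difference of continuous subharmonic
functions, $\lam$ lies in $W^{1,2}_{\rm loc}$. Mollification then gives,
for $G\in C^2(\R)$,
\[
\Delta G(\lam)=G'(\lam)\Delta\lam+G''(\lam)|\nabla\lam|^2 .
\]

Let $0\leq b\in C_c(\R)$, and let $G''=b$ with $G=0$ near $-\infty$. Then
$L^{-1}G(L\lam)\to\lam^+\int b$ uniformly, so by (A3)
\[
Lb(L\lam)|\nabla\lam|^2=\Delta\big(L^{-1}G(L\lam)\big)-G'(L\lam)\Delta\lam
\longrightarrow(\Delta\lam^+-1_{\lam>0}\Delta\lam)\int b .
\]
The measures on the left are positive and their supports shrink to
$\Gamma$. So the convergence is vague, and the limit is carried by
$\Gamma$. By (A3) again it equals $2\pi\mu|_\Gamma\int b$. Therefore, for
every continuous $F$ with compact support in the product of the disc
and $\R$,
\begin{equation}\label{coarea}
\frac L{2\pi}\int F(z,L\lam)|\nabla\lam|^2\,d^2z\longrightarrow
\int_\Gamma\int_\R F(z,x)\,dx\,d\mu(z).
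\end{equation}

Now take $g=\phi\,\chi(L\lam)$, for which
\[
\Delta g=\chi\Delta\phi+2L\chi'\nabla\phi\cdot\nabla\lam
+L\phi\chi'\Delta\lam+L^2\phi\chi''|\nabla\lam|^2 .
\]
The four terms have total variation $O(1)$, $O(\sqrt L)$, $o(L)$ and
$O(L)$, by (\ref{coarea}), the Cauchy--Schwarz inequality and (A3). Also
$\int g\,d\mu\to\chi(0)\int_\Gamma\phi\,d\mu$. So (\ref{green}) and
(\ref{coarea}) show that $N^{-1}\sum g(z_i)$ converges in $L^1$ to
\[
\int_\Gamma\phi(z)\int_\R\chi''(x)\big(x^++\psi_{\sig(z)}(|x|)\big)\,dx\,d\mu(z).
\]
If $\sig>0$ then $x^++\psi_\sig(|x|)=\frac x2(1+\coth(x/\sig^2))$, whose
second derivative is $\sig^{-2}\rho(x/\sig^2)$. If $\sig=0$ the inner
integral is $\chi(0)$. This proves (\ref{profile}).
\end{proof}

\section{The exceptional eigenvalues}\label{exc}

\subsection{Description of the Models}
From now on $W=1$, and we consider two models. The first is
Example~\ref{bidiag}, with $\Omega$ the complement of the convex hull of
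the support of $v_1$. The second is Example~\ref{strip}, with $\Omega$ the
upper half-plane. We write $\lam=\lam_1$ and $\Gamma=\Gamma_1$.

\begin{lemma}\label{factor}
In both models there are holomorphic functions $m_n$ on $\Omega$, defined
in a shift covariant way for every admissible sequence of coefficients,
with the following properties. Put $S_n=\sum_{j=1}^n\ln|m_j|$.
\begin{itemize}
\item[(i)] $|m_n|^{\pm1}\leq C$, and changing the coefficients outside
$[n-j,n]$ changes $m_n$ by at most $Ce^{-cj}$. Moreover $S_n$ is within
$C$ of $\ln\|\Pi_n\|$, and of $S_n^{(1)}$ for a suitable flag.
\item[(ii)] For the $N$-periodic extension of the coefficients,
$A_N^\per-z=P(J_c-M)$, where $M=\diag(m_n)$, $P$ is holomorphic, and
$\|P^{\pm1}\|\leq C$.
\item[(iii)] Near each point of $\Omega$ there is a fixed direction $e$
such that $\partial_eS_n\geq cn-C$.
\end{itemize}
\end{lemma}

\begin{proof}
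In the bidiagonal case take $m_n=(z-v_n)/w_n$ and $P=\diag(w_n)$, and let
$e$ be normal to a line separating $z$ from the support of $v_1$.

In the second case put $y=\Im z$. The recursion $r_n=z-v_n-1/r_{n-1}$
preserves the strip $y\leq\Im r\leq y+1/y$, and there
\[
|r_{n-1}|^{-2}=\frac{\Im r_n-y}{\Im r_{n-1}}
\leq\frac1{1+y^2}\,\frac{\Im r_n}{\Im r_{n-1}}\,.
\]
So $|r_1\cdots r_n|^{-1}\leq Ce^{-cn}$ along every orbit. Two orbits
satisfy $r_n-r_n'=(r_{n-1}-r_{n-1}')/(r_{n-1}r_{n-1}')$, so they approach
each other exponentially. Let $r_n$ be the unique orbit defined for all
integers, and put $m_n=e^{-g}r_n$. Multiplying out gives (ii) with
$P=e^gI-J_c^{-1}\diag(r_n^{-1})$, which is inverted by a Neumann series.

The orbit starting from $r_1'=z-v_1$ has $r_1'\cdots r_n'=\det(z-H_n)$,
where $H_n$ is a real symmetric Jacobi matrix. Up to constant factors, the
entries of $e^{ng}\Pi_n$ are determinants of this kind, and (i) follows.
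Finally $S_n+ng-\ln|\det(z-H_n)|$ is a bounded harmonic function, and
$\partial_y\ln|\det(z-H_n)|\geq cn$. This gives (iii).
\end{proof}

For $z\in\Omega\setminus\Gamma$ put $Y=\pm S$, with the sign of $\lam(z)$.
By (i), the increment of $Y$ over an interval is within $C$ of a function
of the coefficients in that interval. Hence for each $s\geq0$ there is a
number $\Theta(z,s)$ such that, for all $n$,
\[
|\ln\E e^{-sY_n}-n\Theta(z,s)|\leq Cs .
\]
The function $\Theta$ is continuous, convex in $s$, and zero at $s=0$. It
is negative for small $s>0$, by Azuma's inequality. So
\[
\alpha(z)=\sup\{s\geq0:\Theta(z,s)\leq0\}\in(0,\infty]
\]
is continuous, with $\Theta<0$ on $(0,\alpha)$ and $\Theta>0$ beyond
$\alpha$. In the bidiagonal case a finite $\alpha$ is the positive root of
$\E|(z-v_1)/w_1|^{\mp\alpha}=1$, which is the exponent of \cite{DeH}.

\begin{theorem}\label{weyl}
Let $\delta K=N^{-\gamma}X$ with $\gamma>1/2$. Put
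\[
\kappa(s)=\frac{2(1-\gamma s)}{2-s}\quad\text{if }s<1/\gamma,\qquad
\kappa(s)=0\quad\text{otherwise.}
\]
For every non-empty open set $O$ with compact closure in
$\Omega\setminus\Gamma$,
\[
\frac{\ln\big(1+\#(\Spec(A_N+\delta K)\cap O)\big)}{\ln N}
\longrightarrow\sup_{z\in O}\kappa(\alpha(z))
\]
in probability, where eigenvalues are counted with multiplicity. If
$A_N=A_N^\per$, then with high probability there are no eigenvalues in any
given compact subset of $\{\alpha>1/\gamma\}$. The same is true in
$\{\alpha>1/\gamma,\ \lam>0\}$ for the truncated bidiagonal matrix.
\end{theorem}

Thus the spectrum of the perturbed periodic model approaches, within
$\Omega$, the two-dimensional set $\Gamma\cup\{\alpha\leq1/\gamma\}$,
although the perturbation tends to zero in norm.

\begin{corollary}
Let $A_N=\diag(w_n)J$ be as in the introduction. Every open set that meets
the annulus {\rm(\ref{annulus})} contains at least $N^c$ eigenvalues of
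$A_N+N^{-\gamma}X$ with high probability. The spectral radius converges in
probability to $(\E|w|^{1/\gamma})^\gamma$.
\end{corollary}

\begin{proof}
The annulus is the set $\Gamma\cup\{\alpha<1/\gamma\}$. The spectrum is
bounded with high probability because $\E\|K\|\leq C$; see \cite{La}.
\end{proof}

\subsection{Proof of Theorem \ref{weyl}}
Put $\tau=N^{-\gamma}$ and
\[
\mathcal R(z)=\ln|\det(A_N+\tau X-z)|-\ln|\det PB^\pm| .
\]
The subtracted term is harmonic off $\Gamma$, so $\Delta\mathcal R/2\pi$
counts the eigenvalues there. Define
\[
\mathcal R_\pm(z)=\max_{\tau\leq\eta\leq\tau\sqrt N}
\Big(\Psi(Y,C^{\pm1}\eta)-\frac{\eta^2}{2\tau^2}\Big)\geq-\frac12 .
\]
Periodizing the coefficients moves $Y$ by at most $C$. So
Proposition~\ref{det}, together with (\ref{equiv}), (\ref{rank}) and
(\ref{pm}), shows that $\mathcal R_-\leq\mathcal R\leq\mathcal R_+$ up to
errors of mean modulus $O(\ln^2N)$.

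\emph{The upper bound.} Let $0<s<1/\gamma$, and let $E$ be a compact set
on which $\alpha>s$. The function $\Sigma=\sum_{a<b\leq N}e^{s(Y_a-Y_b)}$
is subharmonic and has mean $O(N)$ near $E$. Hence $\sup_E\Sigma=O_P(N)$.
By (\ref{frac}),
\begin{equation}\label{upper}
\sup_E\mathcal R_+\leq C\sup_E(\tau^s\Sigma)^{2/(2-s)}=O_P(N^{\kappa(s)}).
\end{equation}
Integrating $\mathcal R$ against the Laplacian of a cutoff function, we
find that $O$ contains $O_P(N^{\kappa(s)})$ eigenvalues whenever
$s<\min(1/\gamma,\inf_O\alpha)$.

\emph{A pointwise lower bound.} We claim that if $\alpha(z)<s<1/\gamma$,
then with high probability
\begin{equation}\label{lower}
\mathcal R_-(z)\geq N^{\kappa(s)-o(1)} .
\end{equation}
Cut the sites into blocks of a large fixed length. By
Lemma~\ref{factor}(i), the drops of $Y$ over the blocks dominate
independent, identically distributed, bounded variables $\zeta_j$ with
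$\E\zeta_j<0$ and $\E e^{s\zeta_j}>1$. So $\E e^{s'\zeta_j}=1$ for some
$s'\in(0,s)$. Under the law tilted by $e^{s'\zeta_j}$ the mean is
positive, and the partial sums pass a large level $t$ within $Ct$ steps
with probability at least $1/2$, with bounded overshoot. Under the
original law this event therefore has probability at least $ce^{-st}$.

Define $\eta$ by $\eta^2/\tau^2=N\eta^s/\ln^2N$. Both sides equal
$N^{\kappa(s)+o(1)}$, so $\tau\leq\eta\leq\tau\sqrt N$. Take
$t=\ln(C/\eta)+1$. There are $cN/\ln N$ independent trials, each producing
a drop of size $t$ with probability at least $c\eta^s$. By (\ref{trop}),
$\Psi(Y,\eta/C)\geq cN\eta^s/\ln N$ with high probability. This dominates
$\eta^2/\tau^2$ and proves (\ref{lower}).

\emph{The lower bound on the number of eigenvalues.} Let $z_0\in O$ with
$\alpha(z_0)<1/\gamma$. By Lemma~\ref{factor}(iii), a small displacement
in one of the directions $\pm e$ strictly increases
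$\Theta(\cdot,\alpha(z_0))$. So there is a disc $D'\subseteq O$ centred at
$z_0$, a point $z'$ in its interior, and numbers with
\[
\alpha(z')<s_1<s_0<\alpha(z_0).
\]
Let $D$ be a smaller concentric closed disc on which $\alpha>s_0$. By
(\ref{upper}), the average of $\mathcal R$ over $D$ is
$O_P(N^{\kappa(s_0)})$. By Fubini's theorem, with high probability
(\ref{lower}) holds with $s=s_1$ on at least half of a small disc around
$z'$. Since $\mathcal R_-\geq-1/2$, the average of $\mathcal R$ over $D'$
is then at least $N^{\kappa(s_1)-o(1)}$. By Jensen's formula, the
difference of the two averages is at most $C$ times the number of
eigenvalues in $D'$. Since $\kappa(s_1)>\kappa(s_0)>\kappa(\alpha(z_0))$,
this number exceeds $N^{\kappa(\alpha(z_0))}$ with high probability.

\emph{The region without eigenvalues.} Put $\varpi=m_1\cdots m_N$, for the
periodized coefficients. Since $(M^{-1}J_c)^N=\varpi^{-1}I$, summing a
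finite geometric series gives
\begin{equation}\label{resolvent}
\|(A_N^\per-z)^{-1}\|_\HS^2\leq C|1-\varpi^{\mp1}|^{-2}\sum_Ie^{-2Y(I)} .
\end{equation}
Here $I$ runs over the arcs of the $N$-cycle with any starting point and
length at most $N$, and $Y(I)$ is the increment of $Y$ over $I$. Let
$1/\gamma<s<\min(2,\alpha)$ near a compact set $E$. The subharmonic
functions $|\varpi|^{\mp s}$ and $\sum_Ie^{-sY(I)}$ have means $o(1)$ and
$O(N)$ there. Since $s<2$, it follows that
$\|(A_N^\per-z)^{-1}\|_\HS=O_P(N^{1/s})=o_P(1/\tau)$, uniformly near $E$.

Condition on $A_N$, and put $f(z)=\det(I+\tau X(A_N-z)^{-1})$. As in
\cite[Section 2]{BPZ}, we have $\E f=1$, and (\ref{second}) gives
\[
\E|f-1|^2\leq\sum_{k\geq1}\big(\tau\|(A_N-z)^{-1}\|_\HS\big)^{2k}.
\]
Since $f$ is holomorphic, $\sup_E|f-1|\to0$ in probability, so $f$ has no
zeros in $E$. For the truncated bidiagonal matrix $A_N-z=P(J-M)$. Where
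$\lam>0$, the bound (\ref{resolvent}) then holds without the factor
involving $\varpi$, and the same argument applies. \qed

\section{Smaller Perturbations}\label{small}

\subsection{The threshold for stability}
We keep the two models of Section~\ref{exc}. Beyond the range of
Theorem~\ref{main}, the periodic spectrum is stable under every
perturbation of size $\delta$.

\begin{theorem}\label{stable}
Let $L/\sqrt N\to\infty$, let $0<\theta<1$, and let $E\subset\Omega$ be
compact. With high probability, every point of
$\Spec_\delta(A_N^\per)\cap E$ is within $\delta^\theta$ of an eigenvalue
of $A_N^\per$.
\end{theorem}

\begin{proof}
Put $\Xi=\sup_E\max_{n\leq N}|S_n-n\lam|$. Lemma~\ref{mart}, Doob's
inequality and subharmonicity give $\Xi=O_P(\sqrt N)$. Every arc satisfies
$Y(I)\geq-4\Xi-C$, where on $\Gamma$ either sign may be used. By
(\ref{resolvent}), a point $z\in\Spec_\delta(A_N^\per)\cap E$ therefore
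has
\[
|1-\varpi(z)^{\mp1}|\leq CNe^{4\Xi}\delta\leq\delta^\theta
\]
with high probability. So a branch $g$ of $\ln\varpi$ satisfies
$|g(z)|\leq2\delta^\theta$. Lemma~\ref{factor}(iii) gives
$\Re(eg')\geq cN-C$ near $z$, and hence $|g(z')-g(z)|\geq(cN-C)|z'-z|$. By
Rouch\'e's theorem $g$ has a zero within $\delta^\theta$ of $z$. This zero
is an eigenvalue, because $\det(M-J_c)=\varpi-1$.
\end{proof}

The eigenvalues of $A_N^\per$ in $E$ have $|\varpi|=1$, so they lie within
$O_P(N^{-1/2})$ of $\Gamma$. If $L=o(\sqrt N)$ and $\sig>0$, then
Theorem~\ref{main} places the typical perturbed eigenvalue at the much
larger distance $1/L$. The threshold for stability is therefore
$L=\sqrt N$.

\subsection{Random circles}
For the weighted Jordan matrix we can describe the transition completely.

\begin{theorem}\label{circles}
Let $A_N=\diag(w_n)J$, $r_0$ and $\sig$ be as in the introduction, and let
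$\sqrt N/L\to b\in[0,\infty)$. Put $x_i=NL^{-1}\ln(|z_i|/r_0)$. Let
$\mathcal V(x)=V(y,1)$, where $y(t)=b\sig\beta(t)+xt$ on $[0,1]$. Then
$N^{-1}\sum_i\delta_{x_i}$ converges in law to the random probability
measure $\mathcal V''$, which is almost surely purely atomic. If $b=0$, it
is the unit mass at $-1$, corresponding to the circle of radius
$r_0\delta^{1/N}$.
\end{theorem}

\begin{proof}
We have $A_N-z=\diag(w_n)(J-\diag(z/w_n))$. Proposition~\ref{det},
(\ref{equiv}) and (\ref{trop}) give
\[
\ln|\det(A_N+\delta K-z)|=N\ln|z|+V\big(S,L+O(\ln N)\big)+O(\ln^2N),
\]
with the last error in $L^1$. On the circle $|z|=r_0e^{xL/N}$ the path
$S_{tN}/L$ does not depend on $\arg z$, and it converges in law to $y$,
jointly in $x$. Averaging over the circle and using Jensen's formula, we
find that $N^{-1}\sum_i(x_i-x)^+$ converges to $\mathcal V(x)$ in the
sense of finite-dimensional distributions. These functions are convex, so
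their second derivatives converge as well. The slope of $\mathcal V$
increases from $-1$ to $0$, so no mass is lost. If $b=0$ then
$\mathcal V(x)=(-x-1)^+$.

Let $b>0$. By compactness the supremum defining $\mathcal V(x)$ is
attained, and where $\mathcal V'(x)$ exists it is minus the total length
of a maximizing system. The intervals of such a system do not touch, so
each end point in $(0,1)$ is a local extremum of $y$. The concave majorant
and convex minorant of $\beta$ on an interval are piecewise linear, with
countably many vertices and slopes \cite{Gr}. Apart from countably many
$x$, each such end point is therefore one of these vertices, for some
interval with rational ends. Hence the monotone function $\mathcal V'$
takes only countably many values, and $\mathcal V''$ has no continuous
part.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BPZ} A. Basak, E. Paquette and O. Zeitouni, Regularization of
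non-normal matrices by Gaussian noise -- the banded Toeplitz and twisted
Toeplitz cases, Forum Math. Sigma 7 (2019), e3.
\bibitem{BVZ} A. Basak, M. Vogel and O. Zeitouni, Localization of
eigenvectors of non-Hermitian banded noisy Toeplitz matrices,
arXiv:2103.17148.
\bibitem{BZ} A. Basak and O. Zeitouni, Outliers of random perturbations of
Toeplitz matrices with finite symbols, Probab. Theory Related Fields 178
(2020).
\bibitem{BQ} Y. Benoist and J.-F. Quint, Random Walks on Reductive Groups,
Springer, 2016.
\bibitem{CGGH} O. Collin, G. Giacomin, R. L. Greenblatt and Y. Hu, On the
Lyapunov exponent for the random field Ising transfer matrix, in the
critical case, arXiv:2501.08797.
\bibitem{Dav} E. B. Davies, Spectral properties of random non-self-adjoint
matrices and operators, Proc. Roy. Soc. London A 457 (2001).
\bibitem{DH} E. B. Davies and M. Hager, Perturbations of Jordan matrices,
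J. Approx. Theory 156 (2009).
\bibitem{DSS} J. De Moor, C. Sadel and H. Schulz-Baldes, Scaling of the
Lyapunov exponent at a balanced hyperbolic critical point,
arXiv:2411.11063.
\bibitem{DeH} B. Derrida and H. J. Hilhorst, Singular behaviour of certain
infinite products of random $2\times2$ matrices, J. Phys. A 16 (1983).
\bibitem{Dy} F. J. Dyson, The dynamics of a disordered linear chain, Phys.
Rev. 92 (1953).
\bibitem{Fi} D. S. Fisher, Critical behavior of random transverse-field
Ising spin chains, Phys. Rev. B 51 (1995).
\bibitem{Go} I. Ya. Goldsheid, Zariski closure of subgroups of the
symplectic group and Lyapunov exponents of the Schr\"odinger operator on
the strip, Comm. Math. Phys. 174 (1995).
\bibitem{GK} I. Ya. Goldsheid and B. A. Khoruzhenko, Eigenvalue curves of
asymmetric tridiagonal random matrices, Electron. J. Probab. 5 (2000).
\bibitem{GM} I. Ya. Goldsheid and G. A. Margulis, Lyapunov indices of a
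product of random matrices, Russian Math. Surveys 44 (1989).
\bibitem{Gr} P. Groeneboom, The concave majorant of Brownian motion, Ann.
Probab. 11 (1983).
\bibitem{HS} Y. Han and Z. Song, A new second-moment method for spectral
measures of inhomogeneous non-Hermitian random matrices, arXiv:2611.25547.
\bibitem{HN} N. Hatano and D. R. Nelson, Localization transitions in
non-Hermitian quantum mechanics, Phys. Rev. Lett. 77 (1996).
\bibitem{KM} P. Kazakopoulos and A. L. Moustakas, Closed-form density of
states and localization length for a non-Hermitian disordered system,
arXiv:0706.3129.
\bibitem{La} R. Lata{\l}a, Some estimates of norms of random matrices,
Proc. Amer. Math. Soc. 133 (2005).
\bibitem{LP} \'E. Le Page, Th\'eor\`emes limites pour les produits de
matrices al\'eatoires, Lecture Notes in Math. 928, Springer, 1982.
\bibitem{LM} R. M. {\L}ochowski and P. Mi{\l}o\'s, On truncated variation,
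upward truncated variation and downward truncated variation for
diffusions, Stochastic Process. Appl. 123 (2013).
\bibitem{NV} H. H. Nguyen and V. Vu, Random matrices: law of the
determinant, Ann. Probab. 42 (2014).
\bibitem{SV} J. Sj\"ostrand and M. Vogel, Toeplitz band matrices with
small random perturbations, Indag. Math. 32 (2021).
\bibitem{TCE} L. N. Trefethen, M. Contedini and M. Embree, Spectra,
pseudospectra, and localization for random bidiagonal matrices, Comm. Pure
Appl. Math. 54 (2001).
\end{thebibliography}

\end{document}
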